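\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Def}{Definition}[section]
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Bsp}[Def]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\newcommand{\modc}[1]{#1\mbox{\rm -mod}}
\newcommand{\stmc}[1]{#1\mbox{\rm -\underline{mod}}}
\newcommand{\prj}[1]{#1\mbox{\rm -proj}}
\newcommand{\Db}[1]{\mathscr D^b(#1)}
\newcommand{\Kb}[1]{\mathscr K^b(#1)}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\begin{center}
{\Large\bf Derived and stable equivalences of centralizer matrix algebras:\\[2pt] a short proof}
\end{center}
\begin{center}
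Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li and Xi used elementary divisors to classify the centralizers of single matrices over a field up to Morita equivalence, derived equivalence, almost $\nu$-stable derived equivalence and stable equivalence of Morita type. We give a short proof of all four classifications. One two-term tilting complex supplies the required derived equivalences, and the derived invariant is read from the Euler form over the ground field. A stable equivalence of Morita type is analysed by restricting it to the kernels of maps between projective-injective modules. The proof uses no field extensions, no almost split sequences and no lifting theorems for stable equivalences.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Throughout, $R$ is a field and $M_n(R)$ is the algebra of $n\times n$ matrices over $R$, where $n\ge1$. Each $c\in M_n(R)$ has a \emph{(principal) centralizer matrix algebra}
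$$S_n(c,R):=\{a\in M_n(R)\mid ac=ca\}.$$
Among these algebras are the finite-dimensional quotients of $R[x]$ and the Auslander algebras of $R[x]/(x^r)$. Their structure was investigated by Xi and Zhang \cite{xz1,xz2}. In \cite{lx1}, Li and Xi answered the following question.

\medskip
{\bf Question}: How can one tell from $c\in M_n(R)$ and $d\in M_m(R)$ whether $S_n(c,R)$ and $S_m(d,R)$ are Morita equivalent, derived equivalent, or stably equivalent of Morita type?

\medskip
The purpose of this note is to simplify the proof of their answer. We begin with the notation needed to state it.

The elementary divisors of $c$ are powers of monic irreducible polynomials. Let $\mathcal M_c$ be the set of those that are maximal under divisibility, and let $\mathcal R_c$ be the set of reducible members of $\mathcal M_c$. For $f^r\in\mathcal M_c$ with $f$ irreducible, put
$$P_c(f^r):=\{t\ge1\mid f^t\mbox{ is an elementary divisor of }c\}.$$
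To a set $T=\{t_1<\cdots<t_s\}$ of positive integers, with $t_0:=0$, we attach the multiset of its \emph{gaps} and its \emph{mirror image}:
$$\mathcal H_T:=\{\{t_i-t_{i-1}\mid 1\le i\le s\}\},\qquad \mathcal J_T:=\{t_s-t_i\mid 0\le i<s\}.$$
The operation $T\mapsto\mathcal J_T$ is an involution. A bijection $\pi$ between two sets of polynomials will be called \emph{admissible} if $R[x]/(h)\simeq R[x]/(h\pi)$ as $R$-algebras for every $h$, where $h\pi$ is the image of $h$.

\begin{Def}{\rm\cite{lx1}} For $c\in M_n(R)$ and $d\in M_m(R)$ we write

$(1)$ $c\stackrel{M}\sim d$ if some admissible $\pi:\mathcal M_c\to\mathcal M_d$ satisfies $P_c(h)=P_d(h\pi)$ for all $h$;

$(2)$ $c\stackrel{D}\sim d$ if some admissible $\pi:\mathcal M_c\to\mathcal M_d$ satisfies $\mathcal H_{P_c(h)}=\mathcal H_{P_d(h\pi)}$ for all $h$;

$(3)$ $c\stackrel{AD}\sim d$ if some admissible $\pi:\mathcal M_c\to\mathcal M_d$ satisfies $P_c(h)\in\{P_d(h\pi),\mathcal J_{P_d(h\pi)}\}$ for all $h$;

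$(4)$ $c\stackrel{SM}\sim d$ if some admissible $\pi:\mathcal R_c\to\mathcal R_d$ satisfies $P_c(h)\in\{P_d(h\pi),\mathcal J_{P_d(h\pi)}\}$ for all $h$.
\end{Def}

\begin{Theo}\label{main}{\rm\cite[Theorem 1.2]{lx1}}
For $c\in M_n(R)$ and $d\in M_m(R)$, the algebras $S_n(c,R)$ and $S_m(d,R)$ are

$(1)$ Morita equivalent if and only if $c\stackrel{M}\sim d$;

$(2)$ derived equivalent if and only if $c\stackrel{D}\sim d$;

$(3)$ almost $\nu$-stable derived equivalent if and only if $c\stackrel{AD}\sim d$;

$(4)$ stably equivalent of Morita type if and only if $c\stackrel{SM}\sim d$, provided that $R$ is perfect or that $c$ and $d$ are both invertible of finite order.
\end{Theo}

In \cite{lx1}, necessity in (2) is proved over a splitting field, and necessity in (3) rests on a theorem of Chan and Marczinzik \cite{CM}. Necessity in (4) combines a block-matching theorem \cite{Liu}, the restriction and lifting theorems of \cite{hx3}, a construction from \cite{LiuXi}, and almost split sequences. Parts (1)--(3) reappear in \cite{lx2}, with essentially the same preparatory lemmas. The article \cite{lx3} treats the more general case of arbitrary stable equivalences over any field, by eliminating nodes and lifting from Frobenius parts. Hu, Ma, Zhang and Zhao \cite{HMZZ} take (2) as known and realize the derived equivalences by single tilting modules.

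The main simplification here concerns necessity in (3) and (4). A stable equivalence of Morita type can be given by exact functors that preserve projective and injective modules (Lemma \ref{exact}). Such functors preserve kernels of maps between projective-injective modules. For $S_n(c,R)$ these kernels form a copy of $\modc{R[c]}$, in which the projective $S_n(c,R)$-modules become $\add(R^n)$. We thus obtain a stable equivalence between $R[c]$ and $R[d]$ that matches the summands of $R^n$ with those of $R^m$, and nothing has to be lifted back. This works for all blocks at once and over every field, so necessity in (3) becomes a corollary.

Two smaller changes shorten the rest. Reflecting an interval of exponents proves sufficiency in (2), (3) and (4) by a single construction (Proposition \ref{reflect}). Working with the Euler form over $R$ removes the splitting field (Proposition \ref{gaps}). Apart from textbook facts, we quote only Rickard's Morita theory and one general theorem of Hu and Xi, both of which \cite{lx1} also uses. They are stated in Theorem \ref{quoted}.

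Several ingredients come from earlier work. The use of centers and Cartan matrices, and the exact sequence (\ref{seq}), are taken from \cite{lx1}; Lemma \ref{stable} is a variant of Lemma 2.9 and Corollary 2.14 there. The check that our complex is tilting follows the $\mathcal D$-split sequence argument of Hu and Xi \cite{hx2}. Indecomposable lattice vectors are an idea of Kneser \cite{Kn}. Lemma \ref{exact} is a weak form, proved here directly, of the adjointness theorem of Dugas and Mart\'inez-Villa \cite{DMV}. Restrictions of stable equivalences to smaller algebras were studied in \cite{DMV,CPX,hx3,CM}.

Section \ref{sect2} collects the definitions and some elementary facts on $R[x]$-modules. Section \ref{sect3} contains the three propositions on which the proof rests, followed by the proof of Theorem \ref{main}. Section \ref{sect4} gives two examples and a question.

\section{Preliminaries}\label{sect2}

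\subsection{Equivalences of algebras}

Algebras other than $R[x]$ are finite-dimensional over $R$, and modules are finitely generated left modules. Isomorphisms and equivalences are $R$-linear. Maps are composed from left to right and functors from right to left. We write $\add(M)$ for the category of summands of finite sums of copies of $M$. If $A=\End(M)$, then $\Hom(M,-)$ is an equivalence from $\add(M)$ to the category $\prj A$ of projective $A$-modules. The stable category of $A$ is denoted by $\stmc A$. We put $D=\Hom_R(-,R)$ and $\nu_A=D\Hom_A(-,A)$.

Following \cite{hx1}, a derived equivalence $F:\Db A\to\Db B$ is \emph{almost $\nu$-stable} if $F^{-1}(B)$ and $F(A)$ are isomorphic to bounded complexes $Q^\bullet$ and $\bar Q^\bullet$ of projective modules with radical differentials, concentrated in degrees $\le0$ and $\ge0$ respectively, such that
$$\add(Q)=\add(\nu_AQ)\mbox{ for }Q=\bigoplus_{i<0}Q^i,\qquad
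\add(\bar Q)=\add(\nu_B\bar Q)\mbox{ for }\bar Q=\bigoplus_{i>0}\bar Q^i.$$
Morita equivalences are almost $\nu$-stable. The property is preserved by composing with Morita equivalences and by forming finite products.

Algebras $A$ and $B$ are \emph{stably equivalent of Morita type} \cite{Br} if there are bimodules ${}_AX_B$ and ${}_BY_A$, projective on either side, with
\begin{equation}\label{semt}
X\otimes_BY\simeq A\oplus P,\qquad Y\otimes_AX\simeq B\oplus Q
\end{equation}
for some projective bimodules $P$ and $Q$. The tensor product of a projective bimodule with a bimodule that is projective on either side is again a projective bimodule.

A complex $C\in\Kb{\prj A}$ is \emph{tilting} if $\Hom(C,C[i])=0$ for $i\ne0$ and $C$ generates $\Kb{\prj A}$ as a thick subcategory.

\begin{Theo}\label{quoted}
$(1)$ {\rm(Rickard \cite{R1,R2})} If $C$ is a tilting complex over $A$, then there is a derived equivalence from $A$ to $\End(C)$ that sends each $C'\in\add(C)$ to $\Hom(C,C')$.

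$(2)$ {\rm(Rickard \cite{R1,R2})} Derived equivalent algebras $A$ and $B$ have isomorphic centers, and $\Kb{\prj A}$ and $\Kb{\prj B}$ are equivalent as triangulated categories.

$(3)$ {\rm(Hu and Xi \cite[Theorem 1.1]{hx1})} Almost $\nu$-stable derived equivalent algebras are stably equivalent of Morita type.
\end{Theo}

Decompositions of $\modc A$ or $\Db A$ into products correspond to central idempotents of $A$. Hence Morita and derived equivalences match the blocks of the two algebras and restrict to equivalences between matched blocks.

\subsection{Modules over quotients of polynomial algebras}

The letters $f$ and $g$ always denote monic irreducible polynomials. Put $M_f(i):=R[x]/(f^i)$ for $i\ge0$. The algebra $U=R[x]/(f^r)$ is local and symmetric, of Loewy length $r$. Its indecomposable modules are the uniserial modules $M_f(i)=U/\rad^iU$ with $1\le i\le r$, and
\begin{equation}\label{dim}
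\dim_R\Hom(M_f(i),M_f(j))=\deg f\cdot\min(i,j).
\end{equation}

The next lemma is well known for separable polynomials (see, for example, \cite[Theorem 1.8]{Ma}). We need it for all irreducible polynomials.

\begin{Lem}\label{residue}
If $R[x]/(f)\simeq R[x]/(g)$, then $R[x]/(f^r)\simeq R[x]/(g^r)$ for all $r\ge1$.
\end{Lem}

\begin{proof}
Let the given isomorphism be induced by $x\mapsto q\in R[x]$. For $w\in R[x]$ we then have $f\mid w$ if and only if $g\mid w(q)$. We claim that $q$ can be chosen with $g^2\nmid f(q)$.

If $f'\ne0$, then $g\nmid f'(q)$. Since $f(q+g)\equiv f(q)+f'(q)g \pmod{g^2}$, either $q$ or $q+g$ will do. If $f'=0$, then the two fields are inseparable over $R$, so $g'=0$. By surjectivity there are $w,v\in R[x]$ with $w(q)=x+gv$, and then $g(w(q))\equiv g+g'gv=g\pmod{g^2}$. In particular $f\mid g(w)$. So $f(q)$ divides $g(w(q))$, which is not divisible by $g^2$. This proves the claim.

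For such a $q$, the kernel of $R[x]\to R[x]/(g^r)$, $x\mapsto q$, contains $f^r$ but not $f^{r-1}$, so it equals $(f^r)$. As $\deg f=\deg g$, the induced injection is an isomorphism.
\end{proof}

The subalgebra $R[c]$ of $M_n(R)$ is isomorphic to $\prod_{h\in\mathcal M_c}R[x]/(h)$. The indecomposable objects of $\stmc{R[c]}$ are therefore the $M_f(i)$ with $f^r\in\mathcal R_c$ and $0<i<r$.

\begin{Lem}\label{stable}
Let $\Phi:\stmc{R[c]}\to\stmc{R[d]}$ be an equivalence. Then there is an admissible bijection $\mathcal R_c\to\mathcal R_d$ such that, whenever $f^r\mapsto g^r$, either $\Phi M_f(i)\simeq M_g(i)$ for all $0<i<r$, or $\Phi M_f(i)\simeq M_g(r-i)$ for all $0<i<r$.
\end{Lem}

\begin{proof}
Let $f^r\in\mathcal R_c$ and $0<i,j<r$. The following hold in the stable category.

(a) \emph{The endomorphism algebra of $M_f(i)$ is $R[x]/(f^{\min(i,r-i)})$.} Indeed, the maps $M_f(i)\to M_f(r)$ have image in $f^{r-i}M_f(r)$. So the endomorphisms that factor through the projective cover $M_f(r)\to M_f(i)$ are the multiples of $f^{r-i}$.

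(b) \emph{There is a nonzero composite $M_f(1)\to M_f(i)\to M_f(j)$ if and only if $i\le j$.} Indeed, every map $M_f(k)\to M_f(j)$ with $k>j$ kills the socle. Taking $k=i$ gives necessity. Taking $k=r$ shows that the composite of two inclusions does not factor through a projective module, which gives sufficiency.

By (b), $M_f(1)$ has a nonzero morphism to every $M_f(j)$, whereas there are no nonzero morphisms between different blocks. The same holds for $d$. Hence $\Phi$ induces a bijection $\mathcal R_c\to\mathcal R_d$, and counting indecomposable objects shows that it has the form $f^r\mapsto g^r$. By (a), $\Phi M_f(1)$ is $M_g(1)$ or $M_g(r-1)$, and $R[x]/(f)\simeq R[x]/(g)$. So the bijection is admissible by Lemma \ref{residue}.

If $\Phi M_f(1)\simeq M_g(1)$, then (b) shows that $\Phi$ preserves the order of the indices, so $\Phi M_f(i)\simeq M_g(i)$ for all $i$. Otherwise, apply this to $\Omega\Phi$, where the syzygy functor $\Omega$ is an autoequivalence with $\Omega M_g(i)\simeq M_g(r-i)$.
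\end{proof}

\subsection{Blocks and projective-injective modules of centralizer matrix algebras}

Let $x$ act on the space $R^n$ of row vectors as $c$. Then $S_n(c,R)=\End_{R[c]}(R^n)$, and the indecomposable summands of $R^n$ are the $M_f(t)$ with $f^r\in\mathcal M_c$ and $t\in P_c(f^r)$. In particular, $R[c]$ is a summand of $R^n$. For a finite set $T$ of positive integers with maximum $r$, put
$$M_f(T):=\bigoplus_{t\in T}M_f(t),\qquad \Lambda(f,T):=\End_{R[x]}(M_f(T)).$$
Then $S_n(c,R)$ is Morita equivalent to $\prod_{f^r\in\mathcal M_c}\Lambda(f,P_c(f^r))$.

\begin{Lem}\label{block}
$(1)$ The center of $\Lambda(f,T)$ is $U=R[x]/(f^r)$. In particular, $\Lambda(f,T)$ is a block.

$(2)$ If $U\simeq R[x]/(g^{r'})$, then $r=r'$, $\deg f=\deg g$ and $\Lambda(f,T)\simeq\Lambda(g,T)$.
\end{Lem}

\begin{proof}
(1) The algebra $U$ acts faithfully by central endomorphisms. A central endomorphism preserves the summand $U$ of $M_f(T)$, so it acts there as some $u\in U$. It commutes with all maps $U\to M_f(T)$, so it acts as $u$ everywhere.

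(2) Compare Loewy lengths and dimensions, and use $M_f(t)=U/\rad^tU$.
\end{proof}

\begin{Lem}\label{kernel}
Let $U$ be a symmetric algebra, $M$ a $U$-module having $U$ as a summand, $A=\End_U(M)$ and $H=\Hom_U(M,-):\modc U\to\modc A$.

$(1)$ $\nu_AH(U)\simeq H(U)$, and the projective-injective $A$-modules are those in $\add(H(U))$.

$(2)$ $H$ is an equivalence from $\modc U$ to the full subcategory $\mathcal C_A$ of $\modc A$ formed by the kernels of maps between projective-injective modules.
\end{Lem}

\begin{proof}
Let $e\in A$ be the projection onto $U$. Then $H\simeq\Hom_{eAe}(eA,-)$ is right adjoint to $L\mapsto eL$, and the counit $eH(Z)=\Hom_U(U,Z)\to Z$ is invertible. So $H$ is fully faithful.

(1) We have $\nu_AH(U)\simeq D\Hom_U(U,M)\simeq\Hom_U(M,DU)\simeq H(U)$, so $H(U)$ is projective-injective. Conversely, a projective $A$-module has the form $H(Z)$. Since $Z$ embeds in a free module, $H(Z)$ embeds in some $H(U)^k$, and this embedding splits if $H(Z)$ is injective.

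(2) Every $U$-module is the kernel of a map between free modules. Now use (1) and the fact that $H$ is left exact and fully faithful.
\end{proof}

\section{Derived and stable equivalences of centralizer matrix algebras}\label{sect3}

\subsection{Derived equivalences of blocks}

\begin{Prop}\label{reflect}
Let $r=\max T$ and let $a<b$ belong to $T\cup\{0\}$. Form $T^*$ from $T$ by replacing each $t$ with $a<t<b$ by $t^*:=a+b-t$. Then $A=\Lambda(f,T)$ and $B=\Lambda(f,T^*)$ are derived equivalent. If $(a,b)=(0,r)$, then $T^*=\mathcal J_T$ and the equivalence is almost $\nu$-stable.
\end{Prop}

\begin{proof}
We write $M(i)$ for $M_f(i)$ and put $M=M_f(T)$, $N=M_f(T^*)$. For $a<t<b$, consider
\begin{equation}\label{seq}
0\lra M(t^*)\lra M(a)\oplus M(b)\lra M(t)\lra0,
\end{equation}
with the maps $z\mapsto(z,-f^{t-a}z)$ and $(y,z)\mapsto f^{t-a}y+z$. As $t-a=b-t^*$, the first map is well defined and injective. The second is surjective and their composite is zero, so (\ref{seq}) is exact by comparing lengths. If $k\le a$ or $k\ge b$, then
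$$\min(k,t^*)+\min(k,t)=\min(k,a)+\min(k,b).$$
By (\ref{dim}), the left exact functors $\Hom(M(k),-)$ and $\Hom(-,M(k))$ therefore keep (\ref{seq}) exact.

Write $M=X\oplus W$, where $X$ is the sum of the $M(t)$ with $t\in T$ and $a<t<b$. Add the sequences (\ref{seq}) for these $t$ to $0\to W\to W\to0\to0$. The result is an exact sequence
$$0\lra N\lra Y\stackrel{\delta}\lra X\lra0,\qquad Y\in\add(W),$$
which stays exact under $\Hom(Y,-)$ and $\Hom(-,Y)$. Let $C$ be the complex $Y\stackrel\delta\to X$ in degrees $-1$ and $0$, regarded as an object of $\Kb{\add(M)}\simeq\Kb{\prj A}$.

Every map $Y\to X$ factors through $\delta$, so $\Hom(C,C[1])=0$. Since $\delta$ is surjective, $\Hom(C,C[-1])=0$. Moreover, $W[1]$ is a summand of $C$, and there is a triangle
\begin{equation}\label{tri}
Y\lra X\lra C\lra Y[1].
\end{equation}
So $C$ generates $W$ and $X$, and is a tilting complex.

Restriction to $N=\ker\delta$ defines an algebra homomorphism $\End(C)\to\End(N)=B$. It is surjective, because every endomorphism of $N$ extends to $Y$ and then induces one of $X$. Suppose that a chain map with components $u:Y\to Y$ and $v:X\to X$ vanishes on $N$. Then $u=\delta w$ for some $w:X\to Y$, and $\delta v=u\delta=\delta w\delta$ gives $v=w\delta$. So the chain map is null-homotopic. Hence $\End(C)\simeq B$, and Theorem \ref{quoted}(1) gives a derived equivalence $F$ with $F(C)\simeq B$.

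Now let $(a,b)=(0,r)$, so that $W=M(r)$. By Lemma \ref{kernel}(1), the indecomposable projective modules $P=\Hom(M,W)$ and $P^*=\Hom(N,W)$ are fixed by $\nu_A$ and $\nu_B$, respectively. The term of $C$ in degree $-1$ lies in $\add(P)$. The summand $W[1]$ of $C$ corresponds to the summand $W$ of $N$, so $F(W)\simeq P^*[-1]$. By (\ref{tri}), $F(X)$ is isomorphic to a complex $B\to F(Y[1])$ in degrees $0$ and $1$. Thus $F(A)\simeq F(X)\oplus F(W)$ is a complex of projective modules in degrees $0$ and $1$ whose term in degree $1$ lies in $\add(P^*)$. Making the differentials radical only deletes summands of the terms. Hence $F$ is almost $\nu$-stable.
\end{proof}

\begin{Prop}\label{gaps}
If $\Lambda(f,T)$ and $\Lambda(g,T')$ are derived equivalent, with $r=\max T$ and $r'=\max T'$, then $R[x]/(f^r)\simeq R[x]/(g^{r'})$ and $\mathcal H_T=\mathcal H_{T'}$.
\end{Prop}

\begin{proof}
The first assertion, and $\deg f=\deg g$, follow from Theorem \ref{quoted}(2) and Lemma \ref{block}. By Theorem \ref{quoted}(2) again, it suffices to recover $\mathcal H_T$ from the Grothendieck group of $\Kb{\prj{\Lambda(f,T)}}$ with the bilinear form
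$$\langle[C],[C']\rangle:=\frac1{\deg f}\sum_i(-1)^i\dim_R\Hom(C,C'[i]).$$
Let $T=\{t_1<\cdots<t_s\}$ and $t_0=0$. The classes $p_1,\ldots,p_s$ of the indecomposable projective modules form a basis, and $\langle p_i,p_j\rangle=\min(t_i,t_j)$ by (\ref{dim}). With $p_0=0$, the vectors $e_i=p_i-p_{i-1}$ therefore form an orthogonal basis, and $\langle e_i,e_i\rangle=\ell_i:=t_i-t_{i-1}>0$.

Call a vector $v\ne0$ \emph{indecomposable} if $\langle u,v-u\rangle<0$ for all $u\notin\{0,v\}$. In the basis $(e_j)$ we have
$$\langle u,v-u\rangle=\sum_j\ell_j\,u_j(v_j-u_j).$$
If $v=\pm e_i$, then every term is $\le0$, and all terms vanish only for $u\in\{0,v\}$. For any other $v\ne0$, choose $i$ with $v_i\ne0$ and take $u=\mathrm{sgn}(v_i)e_i$; the sum is then $\ell_i(|v_i|-1)\ge0$. So the indecomposable vectors are exactly the $\pm e_i$, and the form determines the multiset $\{\{\ell_1,\ldots,\ell_s\}\}=\mathcal H_T$.
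\end{proof}

\subsection{Stable equivalences of Morita type}

For an algebra $A$, let $\mathscr S(A)$ be the quotient of $\modc A$ by the maps that factor through projective-injective modules.

\begin{Lem}\label{exact}
Let $A$ and $B$ be any two algebras that are stably equivalent of Morita type. Then there are exact functors $F:\modc A\to\modc B$ and $G:\modc B\to\modc A$ that preserve projective modules and injective modules, and induce mutually inverse equivalences between $\mathscr S(A)$ and $\mathscr S(B)$.
\end{Lem}

\begin{proof}
Let $X$ and $Y$ be as in (\ref{semt}), and let $X_0$ and $Y_0$ be obtained from them by deleting the projective bimodule summands. The functors $F=Y_0\otimes_A-$ and $G=X_0\otimes_B-$ are exact and preserve projective modules. By symmetry, it remains to prove the following two statements.

\smallskip
(i) \emph{$G$ preserves injective modules.} Choose bimodule maps $\iota:A\to X\otimes_BY$ and $\rho:X\otimes_BY\to A$ with $\iota\rho=1$. The bimodule map
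$$X\lra\Hom_B(Y,Y\otimes_AX),\qquad \xi\mapsto(y\mapsto y\otimes\xi),$$
has a bimodule retraction, which sends $\varphi$ to the image of $1$ under
$$A\xrightarrow{\ \iota\ }X\otimes_BY\xrightarrow{1\otimes\varphi}X\otimes_BY\otimes_AX\xrightarrow{\rho\otimes1}X.$$
So $X$ is a summand of $Y^*\oplus\Hom_B(Y,Q)$, where $Y^*=\Hom_B(Y,B)$. Since $Q\in\add(B\otimes_RB)$, we have $\Hom_B(Y,Q)\in\add(Y^*\otimes_RB)$.

The multiplication map $L\otimes_RB\to L$ is natural in the bimodule ${}_AL_B$. It splits for $L=Y^*\otimes_RB$, hence for every $L\in\add(Y^*\otimes_RB)$. If such an $L$ is also a summand of $X$, then ${}_AL$ is projective, so $L\otimes_RB$ and $L$ are projective bimodules. Thus $X_0$ and $\Hom_B(Y,Q)$ have no nonzero summand in common, and $X_0\in\add(Y^*)$ by the Krull--Schmidt theorem.

If $I$ is an injective $B$-module, it follows that $G(I)$ lies in $\add(Y^*\otimes_BI)=\add(\Hom_B(Y,I))$. The module $\Hom_B(Y,I)$ is injective, because $\Hom_B(Y,-)$ is right adjoint to the exact functor $Y\otimes_A-$.

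\smallskip
(ii) \emph{$GF$ is isomorphic to the identity on $\mathscr S(A)$.} Write $A=A'\times A''$, where $A''$ collects the blocks that are projective as bimodules. The bimodules $X\otimes_BY$ and $X_0\otimes_BY_0$ differ by a projective summand. By the Krull--Schmidt theorem, $X_0\otimes_BY_0\simeq A'\oplus P'$ for a projective bimodule $P'$. So it suffices to show that $A''\otimes_AZ$ and $P'\otimes_AZ$ are projective-injective for every $A$-module $Z$.

Tensoring with a projective bimodule is exact and takes projective values. In particular, every $A''$-module is projective, so $A''$ is semisimple and $A''\otimes_AZ$ is projective-injective. Next, embed $Z$ in an injective module $I$. The exact sequence
$$0\lra P'\otimes_AZ\lra P'\otimes_AI\lra P'\otimes_A(I/Z)\lra0$$
of projective modules splits. Its middle term is a summand of $GF(I)$, which is injective by (i) and its analogue for $F$. Hence $P'\otimes_AZ$ is projective-injective.
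\end{proof}

\begin{Prop}\label{necessary}
Over any field $R$, if $A=S_n(c,R)$ and $B=S_m(d,R)$ are stably equivalent of Morita type, then $c\stackrel{SM}\sim d$.
\end{Prop}

\begin{proof}
Take $F$ and $G$ from Lemma \ref{exact}. They are exact and preserve projective-injective modules, so they send $\mathcal C_A$ and $\mathcal C_B$ into each other. They therefore induce mutually inverse equivalences between the images of $\mathcal C_A$ in $\mathscr S(A)$ and of $\mathcal C_B$ in $\mathscr S(B)$. By Lemma \ref{kernel}, these images are equivalent to $\stmc{R[c]}$ and $\stmc{R[d]}$, and the projective modules over $A$ and $B$ correspond to $\add(R^n)$ and $\add(R^m)$. Since $F$ and $G$ preserve projective modules, we obtain an equivalence
$$\Phi:\stmc{R[c]}\lra\stmc{R[d]}$$
under which $\add(R^n)$ corresponds to $\add(R^m)$.

Let $f^r\mapsto g^r$ be the admissible bijection $\mathcal R_c\to\mathcal R_d$ of Lemma \ref{stable}. For $0<i<r$, the object $M_f(i)$ lies in $\add(R^n)$ exactly when $i\in P_c(f^r)$, and likewise for $d$. Both $P_c(f^r)$ and $P_d(g^r)$ contain $r$. So the two cases of Lemma \ref{stable} give $P_c(f^r)=P_d(g^r)$ and $P_c(f^r)=\mathcal J_{P_d(g^r)}$, respectively.
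\end{proof}

\subsection{The four characterizations: Proof of Theorem \ref{main}}

Put $A=S_n(c,R)$ and $B=S_m(d,R)$. Up to Morita equivalence, the blocks of $A$ are the $\Lambda(f,P_c(f^r))$ with $f^r\in\mathcal M_c$, and similarly for $B$. Whenever an admissible bijection sends $f^r$ to $g^r$, Lemma \ref{block}(2) lets us identify $\Lambda(g,T)$ with $\Lambda(f,T)$ for all $T$ with maximum $r$.

\medskip
(1) Sufficiency follows from this identification. Conversely, a Morita equivalence matches the blocks and preserves their centers, so it yields an admissible bijection $\mathcal M_c\to\mathcal M_d$. It also preserves $T$, because $T$ is the set of Loewy lengths of the endomorphism algebras $R[x]/(f^t)$ of the indecomposable projective $\Lambda(f,T)$-modules.

\medskip
(2) Necessity is Proposition \ref{gaps}, applied to matched blocks. For sufficiency, note that Proposition \ref{reflect} with $(a,b)=(t_{i-1},t_{i+1})$ interchanges the $i$-th and $(i+1)$-th gaps of $T$. Adjacent transpositions generate the symmetric group, so $\mathcal H_T=\mathcal H_{T'}$ implies that $\Lambda(f,T)$ and $\Lambda(f,T')$ are derived equivalent. Now take the product over all blocks.

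\medskip
(3) If $c\stackrel{AD}\sim d$, then each pair of corresponding blocks is Morita equivalent or is covered by Proposition \ref{reflect} with $(a,b)=(0,r)$. The product of these equivalences is almost $\nu$-stable.

Conversely, suppose that $A$ and $B$ are almost $\nu$-stable derived equivalent. By Theorem \ref{quoted}(3) and Proposition \ref{necessary}, $c\stackrel{SM}\sim d$. By (2), there is an admissible bijection $\mathcal M_c\to\mathcal M_d$. It restricts to a bijection $\mathcal M_c\setminus\mathcal R_c\to\mathcal M_d\setminus\mathcal R_d$, since these sets consist of the $h$ for which $R[x]/(h)$ is a field. All sets $P_c(h)$ and $P_d(h)$ for such $h$ equal $\{1\}$. Joining this restriction to the bijection $\mathcal R_c\to\mathcal R_d$ that gives $c\stackrel{SM}\sim d$, we get $c\stackrel{AD}\sim d$.

\medskip
(4) Necessity is Proposition \ref{necessary}. Suppose that $c\stackrel{SM}\sim d$. Write $A=A_1\times A_2$ and $B=B_1\times B_2$, where $A_1$ and $B_1$ collect the blocks indexed by $\mathcal R_c$ and $\mathcal R_d$. As in (3), $A_1$ and $B_1$ are almost $\nu$-stable derived equivalent. By Theorem \ref{quoted}(3), some bimodules $X$ and $Y$ define a stable equivalence of Morita type between them; we take $X=Y=0$ if $A_1=B_1=0$.

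The hypothesis in (4) makes every irreducible factor of the minimal polynomials of $c$ and $d$ separable. So $A_2$ is a product of matrix algebras over separable field extensions of $R$, and is therefore a bimodule summand of $A\otimes_RA$. The same holds for $B_2$. Put
$$\widetilde X=X\oplus(A\otimes_RB),\qquad\widetilde Y=Y\oplus(B\otimes_RA).$$
These bimodules are projective on either side. The bimodule $\widetilde X\otimes_B\widetilde Y$ is the sum of $A_1$ and a projective bimodule having $A\otimes_RB\otimes_RA$, and hence $A_2$, as a summand. So it is the sum of $A$ and a projective bimodule. By symmetry, $\widetilde X$ and $\widetilde Y$ satisfy (\ref{semt}). \hfill$\square$

\section{Examples and questions}\label{sect4}

The first example shows the reflections of Proposition \ref{reflect} in a small case.

\begin{Bsp}
The sets with gaps $\{\{1,1,2\}\}$ are $T_1=\{1,2,4\}$, $T_2=\{1,3,4\}$ and $T_3=\{2,3,4\}$. Reflection with $(a,b)=(1,4)$ interchanges $T_1$ and $T_2$. Reflection with $(a,b)=(0,4)$ interchanges $T_1$ and $T_3$ and fixes $T_2$. So the three algebras $\Lambda(x,T_i)$ are derived equivalent, but no two of them are Morita equivalent. Only the first and the third are stably equivalent of Morita type.
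\end{Bsp}

Proposition \ref{necessary} does not need the hypothesis of Theorem \ref{main}(4). The next example shows that its converse does.

\begin{Bsp}
Let $R=\mathbb F_p(t)$, let $c$ be the companion matrix of $x^p-t$, and let $d=0\in M_1(R)$. Then $\mathcal R_c=\mathcal R_d=\emptyset$, so $c\stackrel{SM}\sim d$. Here $S_1(d,R)=R$, while $K=S_p(c,R)$ is an inseparable field extension of $R$. A stable equivalence of Morita type would make $K$ a summand of a projective bimodule $X\otimes_RY$. This is impossible, since $K$ is not separable.
\end{Bsp}

The argument of Proposition \ref{necessary} depends on exact functors, so it does not reprove the classification up to arbitrary stable equivalence in \cite{lx3}. This leaves the following question.

\medskip
{\bf Question}: Is there a comparably direct way to obtain the functor $\Phi$ of Proposition \ref{necessary} from an arbitrary stable equivalence between $S_n(c,R)$ and $S_m(d,R)$?

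\end{document}
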